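# Birational Classification of Graded Artinian Gorenstein Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify graded Artinian Gorenstein (AG) algebras up to cohomological blow ups and blow downs. Over an infinite field, any two AG algebras of the same socle degree have a common iterated blow up. This solves a problem of Iarrobino, Macias Marques, McDaniel, Seceleanu and Watanabe. In characteristic zero or large characteristic, every AG algebra acquires the strong Lefschetz property after finitely many blow ups. Over the reals, we give a complete set of invariants for polarized standard graded AG algebras under Kähler blow ups. In particular, every AG algebra satisfying the Hodge–Riemann relations is obtained from the cohomology of projective space by Kähler blow ups and blow downs.

## 1. Introduction

Given a surjective map $A\to T$ of graded Artinian Gorenstein (AG) algebras, Iarrobino, Macias Marques, McDaniel, Seceleanu and Watanabe [IMMSW] construct an AG algebra containing $A$, its cohomological blow up with center $T$. They call two algebras *birationally equivalent* if a chain of blow ups and blow downs joins them. They ask for a classification of the algebras equivalent to $\mathbb F[x]/(x^{d+1})$ [IMMSW, Problem 9.5]. In this paper we determine all the equivalence classes. We also do so for the finer equivalence relation that is relevant to Hodge theory.

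The question comes from geometry. A birational map of smooth complex projective varieties factors into blow ups and blow downs [AKMW], and the strong factorization conjecture asks that all the blow ups come first. Factorizations are also a basic tool for proving the strong Lefschetz property (SLP) and the Hodge–Riemann relations (HRR). McMullen [McM] proves HRR for a simple polytope by reaching it from a simplex through flips, and related arguments appear in [T, K, AHK, ADH]. In these proofs a polytope or fan supplies the factorization. An abstract algebra comes with no such object, and it need not be a blow up of any smaller algebra.

Our first result is strong factorization for AG algebras. *Over an infinite field, any two AG algebras of the same socle degree have a common iterated blow up* (Theorem 4.1). Thus every AG algebra of socle degree $d$ is birationally equivalent to $\mathbb F[x]/(x^{d+1})$.

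Our second result is a resolution theorem. *Over an infinite field of characteristic zero or greater than $d$, every AG algebra of socle degree $d$ has an iterated blow up with SLP* (Theorem 5.2). The centers can be chosen to have SLP and socle degree less than $d/2$. Theorem 8.5 of [IMMSW] shows that blowing up along a center with SLP preserves SLP, and their Example 8.7 is one case where it creates SLP.

Our third result concerns real AG algebras $A$ with a strong Lefschetz element $\ell$. We allow $\ell$ to move through strong Lefschetz elements, and we allow only *Kähler* blow ups, whose centers satisfy HRR. Let $\nu_i$ count the negative squares of the Hodge–Riemann form on primitive elements of degree $i$. *Two standard graded pairs $(A,\ell)$ of the same socle degree are equivalent under these operations if and only if they have the same numbers $\nu_i$* (Theorem 6.6). For arbitrary gradings, *a pair satisfies HRR if and only if it is equivalent to $(\mathbb R[x]/(x^{d+1}),x)$* (Corollary 6.7). So the operations in McMullen's proof generate every algebra that satisfies HRR.

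The flips used here are an algebraic form of those of McMullen and Timorin. Ayzenberg and Masuda [AM] studied flips of multi-fans, and showed that every standard graded real AG algebra is the algebra of a multi-fan. That Kähler blow ups preserve HRR is familiar from the works above. The rescaling in Section 5 is the degeneration of [IMMSW, §8]; see also [LP, Remark 3.5]. For HRR in terms of dual generators see [MMSW]. The new point is that flips alone, each a blow up followed by a blow down, carry a suitable dual generator to every form in an open set.

This paper is organized as follows. Section 2 recalls blow ups and shows that they commute. Section 3 constructs flips, and Section 4 proves strong factorization. Section 5 treats SLP and Section 6 treats HRR. Section 7 gives examples and open problems.

## 2. AG Algebras, Blow Ups, and Dual Generators

An *AG algebra* of socle degree $d$ is a graded connected commutative Artinian Gorenstein $\mathbb F$-algebra $A$ with an orientation $\int_A\colon A_d\cong\mathbb F$. We extend $\int_A$ by zero to other degrees. Isomorphisms preserve orientations, and the grading need not be standard. Except for centers, we take $d\ge2$, and we put $m=\lfloor d/2\rfloor$.

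If $S$ is a finitely generated graded connected algebra and $\phi$ is a nonzero functional on $S_d$, then $S_\phi=S/\{s:\phi(sS)=0\}$ is an AG algebra.

**Construction 2.1.** Let $\xi$ have degree one, and let $f\in A[\xi]$ be homogeneous and monic of degree $n\geq1$, with constant term $\tau$. Set
$$A\langle f\rangle=A[\xi]\big/\big(f,\ \xi\cdot(0:\tau)\big).$$
If $\tau=0$ or $n=1$, this is $A$. For $\tau\ne0$, the *center* is $T=A/(0:\tau)$, with projection $\pi$ and orientation $\int_T\pi(a)=\int_A\tau a$. An *iterated blow up* is an algebra $A\langle f_1\rangle\cdots\langle f_s\rangle$.

For $\tau\neq 0$ and $n\ge2$, the algebras $A\langle f\rangle$ are exactly the cohomological blow ups of [IMMSW]. By Lemma 3.4 and Theorem 3.6 there, $A\langle f\rangle$ is AG of socle degree $d$, and as an $A$-module
$$A\langle f\rangle=A\oplus J,\qquad J=\xi T\oplus\cdots\oplus\xi^{n-1}T.\tag{2.1}$$
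Its orientation extends that of $A$. Let $\rho_f(h)$ be the constant term of the remainder of $h$ on division by $f$. Since $J_d=0$, the orientation is $\int_A\circ\rho_f$. In particular, for $a\in A$,
$$\int\xi^ja=0\quad(0<j<n),\qquad\int\xi^na=-\int_T\pi(a).\tag{2.2}$$

**Lemma 2.2.** *Let $A=S_\phi$, and let $f\in S[\xi]$ be homogeneous and monic of degree $n$. Suppose that a functional $\tilde\phi$ on $S[\xi]_d$ extends $\phi$, kills the multiples of $f$, and kills $\xi^jS$ for $0<j<n$. Then $S[\xi]_{\tilde\phi}=A\langle f\rangle$.*

*Proof.* The conditions say that $\tilde\phi=\phi\circ\rho_f$. This is the pullback of the orientation under the surjection $S[\xi]\to A\langle f\rangle$, so Poincaré duality identifies the kernel. ∎

**Lemma 2.3.** *For monic homogeneous $f\in A[\xi]$ and $g\in A[\eta]$ we have $A\langle f\rangle\langle g\rangle=A\langle g\rangle\langle f\rangle$. Birationally equivalent algebras have a common iterated blow up.*

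*Proof.* Both algebras are the quotient of $A[\xi,\eta]$ defined by the functional $a\xi^i\eta^j\mapsto\int_Aa\,\rho_f(\xi^i)\rho_g(\eta^j)$.

Now let $B=A\langle f_1\rangle\cdots\langle f_s\rangle$ and $B'=A\langle g_1\rangle\cdots\langle g_t\rangle$. Interchanging each $f_i$ with each $g_j$ gives
$$B\langle g_1\rangle\cdots\langle g_t\rangle=B'\langle f_1\rangle\cdots\langle f_s\rangle .$$
Hence having a common iterated blow up is a transitive relation. ∎

**Lemma 2.4.** *Every AG algebra has a standard graded iterated blow up.*

*Proof.* Let $w$ be a generator of degree $n\geq2$ in a finite homogeneous generating set. Then $A\langle\xi^n+w\rangle$ is generated by $\xi$ and the other generators. Repeat. ∎

Let $R$ be a standard graded polynomial ring in $r$ variables. We identify divided power forms of degree $j$ with functionals on $R_j$, so that contraction is $(g\circ F)(h)=F(gh)$. The standard graded AG algebras are the algebras $A_F=R/\operatorname{Ann}(F)$ with $0\ne F\in R_d^*$. Adjoining variables that annihilate $F$ does not change $A_F$.

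By duality, $(R\circ F)_j$ consists of the functionals that kill $\operatorname{Ann}(F)_j$. We call $F$ *compressed* if $\operatorname{Ann}(F)_m=0$. For $p\in\mathbb F^r$, let $p^{[j]}\in R_j^*$ be evaluation at $p$. Then $g\circ p^{[j]}=g(p)\,p^{[j-\deg g]}$.

## 3. Flips

**Definition 3.1.** Let $F\ne0$ and $p\in\mathbb F^r$. Suppose that some form in $\operatorname{Ann}(F)$ of degree at most $(d+1)/2$ does not vanish at $p$, and let $k+1$ be the least such degree. For $c\neq0$ we call
$$F'=F+c\,p^{[d]}$$
a *flip* of $F$ of *index* $k$. We put $k'=d-1-k$ and $b=(-1)^{k'}c$. Note that $0\le k\le k'$.

**Proposition 3.2.** *If $F'$ is a flip of $F$, then $F'\neq0$, and $A_F$ and $A_{F'}$ have a common blow up $\tilde A$. The two centers have dual generators $b\,p^{[k]}$ and $b\,(-p)^{[k']}$. As rings they are $\mathbb F[t]/(t^{k+1})$ and $\mathbb F[t]/(t^{k'+1})$.*

*Proof.* Choose $x\in R_1$ and $g\in\operatorname{Ann}(F)_{k+1}$ with $x(p)=g(p)=1$. Then $g\circ F'=c\,p^{[k']}$, so $F'\ne0$.

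By the minimality of $k$, the functional $p^{[k]}$ kills $\operatorname{Ann}(F)_k$. Hence $g'\circ F=-c\,p^{[k]}$ for some $g'\in R_{k'+1}$. Adding a multiple of $x^{k'-k}g$, we arrange that $g'(p)=1$. Then $g'\circ F'=0$.

Define ring maps $\iota\colon R\to R[\xi]$ and $\sigma\colon R[\xi]\to\mathbb F[u,v]$ by
$$\iota(y)=y-y(p)\xi,\qquad\sigma(y)=y(p)u,\qquad\sigma(\xi)=u+v\qquad(y\in R_1).$$
Then $R[\xi]=\iota(R)[\xi]$ and $\sigma\iota(y)=-y(p)v$. Let $\Psi(u^jv^{d-j})$ be $(-1)^{d-j}$ for $j\le k$ and $0$ for $j>k$. Put
$$\tilde F(h)=F(h|_{\xi=0})+c\,\Psi(\sigma(h)),\qquad\tilde A=R[\xi]_{\tilde F}.$$
Evaluating on monomials in $u,v$ gives
$$\tilde F|_R=F,\qquad\tilde F\circ\iota=F',\qquad\tilde F(\xi h)=-b\,[u^kv^{k'}]\,\sigma(h),\tag{3.1}$$
where brackets denote a coefficient.

The polynomial $f=(-1)^{k'+1}\iota(g')$ is monic of degree $k'+1$ over $R$. The functional $\tilde F$ kills $f\cdot\iota(R)$ because $g'\circ F'=0$. It kills $f\cdot\xi R[\xi]$ because $\sigma(f)=v^{k'+1}$. Hence it kills all multiples of $f$. By (3.1) it also kills $\xi^jR$ for $0<j\le k'$. Lemma 2.2 gives $\tilde A=A_F\langle f\rangle$. The constant term of $f$ contracts $F$ to $b\,p^{[k]}$.

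Similarly, $g$ is monic of degree $k+1$ as a polynomial in $\xi$ over $\iota(R)$, with constant term $\iota(g)$. Since $g\circ F=0$ and $\sigma(g)=u^{k+1}$, the functional $\tilde F$ kills the multiples of $g$. By (3.1) it kills $\xi^j\iota(R)$ for $0<j\le k$. Thus $\tilde A$ is a blow up of $A_{F'}$, and its center has dual generator $g\circ F'=b\,(-p)^{[k']}$. ∎

**Example 3.3.** For $d=3$ and $k=1$, both centers are $\mathbb F[t]/(t^2)$. The passage from $F$ to $F+c\,p^{[3]}$ is then the familiar change of the cubic form of a threefold under a flop.

Flips can be used to make a form compressed.

**Lemma 3.4.** *Let $F\neq0$, and suppose that $g\in\operatorname{Ann}(F)_m$ has $g(p)\ne0$. For each $c\neq0$, the form $F'=F+c\,p^{[d]}$ is a flip of $F$, and $\dim\operatorname{Ann}(F')_m=\dim\operatorname{Ann}(F)_m-1$.*

*Proof.* The first claim holds by definition. If $h\in\operatorname{Ann}(F')_m$, then $h\circ F=-c\,h(p)\,p^{[d-m]}$. Contracting with $g$ gives $h(p)=0$. So $\operatorname{Ann}(F')_m=\{h\in\operatorname{Ann}(F)_m:h(p)=0\}$. ∎

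**Definition 3.5.** Let $r\ge2$ and let $F$ be compressed.

- If $d$ is odd, the pair $(F,p)$ is *admissible* when $p^{[m+1]}\notin R_m\circ F$.
- If $d$ is even, there is a unique $h_p\in R_m$ with $h_p\circ F=p^{[m]}$. The pair is *admissible* when $h_p(p)\ne0$.

Admissible pairs form a Zariski open subset of $R_d^*\times\mathbb F^r$. For odd $d$ we have $\operatorname{Ann}(F)_{m+1}\neq0$, because $\dim R_{m+1}>\dim R_m$. So over an infinite field, every compressed $F$ of odd degree belongs to an admissible pair.

**Lemma 3.6.** *Let $(F,p)$ be admissible.*

1. *If $d$ is odd, then $F+c\,p^{[d]}$ is a flip of $F$ of index $m$ for all $c\ne0$.*
2. *If $d$ is even, then $F_0=F-p^{[d]}/h_p(p)$ is nonzero, and $F_0+c\,p^{[d]}$ is a flip of $F_0$ of index $m-1$ for all $c\neq 0$.*

*In both cases, all the forms $F+c\,p^{[d]}$ define birationally equivalent algebras.*

*Proof.* Part (1) follows from duality. For (2), note that $h_p\circ F_0=0$. Suppose a nonzero form $g$ of degree $j<m$ annihilates $F_0$. Then contraction with $F$ maps $gR_{m-j}$ into the line spanned by $p^{[m]}$. This is impossible, since $F$ is compressed and $\dim R_{m-j}\ge2$. The last claim follows from Proposition 3.2. ∎

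## 4. Strong Factorization

**Theorem 4.1.** *Over an infinite field, any two AG algebras of socle degree $d$ have a common iterated blow up. In particular, each is birationally equivalent to $\mathbb F[x]/(x^{d+1})$.*

*If both algebras are standard graded, they are also joined by a chain of blow ups and blow downs whose centers are all of the form $\mathbb F[t]/(t^j)$.*

*Proof.* By Lemmas 2.3 and 2.4 and Proposition 3.2, it suffices to join two standard graded algebras by flips and inverse flips. Present both as quotients of one ring $R$ with more variables than either needs. Since $\mathbb F$ is infinite, any two nonempty Zariski open subsets of $R_d^*$ meet. It therefore suffices to show that the forms joined to a given non-compressed $F\neq0$ include such a subset.

Applying Lemma 3.4 repeatedly, we replace $F$ by a compressed form. This new $F$ belongs to an admissible pair. For odd $d$ this was noted above. For even $d$, write the last flip as $F=F_1+c\,p^{[d]}$, with $g\in\operatorname{Ann}(F_1)_m$ and $g(p)=1$. Then $h_p=g/c$, so $h_p(p)\ne0$.

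The points $p$ with $(F,p)$ admissible thus form a nonempty open set, on which no nonzero polynomial vanishes identically. Hence we can choose such points $p_1,\dots,p_N$ for which the $p_j^{[d]}$ are a basis of $R_d^*$. For $(c_1,\dots,c_N)\in\mathbb F^N$ put
$$F_j=F+\sum_{i\le j}c_i\,p_i^{[d]}.$$
The condition that every pair $(F_{j-1},p_j)$ be admissible is open in $(c_1,\dots,c_N)$, and it holds at the origin. Where it holds, Lemma 3.6 joins $F$ to $F_N$. These forms $F_N$ fill a nonempty open subset of $R_d^*$. ∎

## 5. The Lefschetz Property

In this section $\mathbb F$ is infinite, of characteristic zero or greater than $d$. For $\ell\in A_1$ and $0\le i\le m$, the $i$-th *Lefschetz form* on $A_i$ is
$$H_i^\ell(a,a')=\int_A\ell^{d-2i}aa'.$$
Let $N_i(\ell)$ be its radical. Then $\ell$ is strong Lefschetz exactly when every $N_i(\ell)$ is zero.

We use one standard fact. If $\ell$ is strong Lefschetz for $T$, then $\ell+\zeta$ is strong Lefschetz for $T[\zeta]/(\zeta^j)$, provided the latter has socle degree at most $d$. This follows by splitting $T$ into Jordan strings, since $\mathbb F[\ell,\zeta]/(\ell^a,\zeta^j)$ has SLP in characteristic zero or greater than its socle degree [C].

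Let $\tilde A=A\langle f\rangle$ with $n\geq2$ and center $T$, and put $\zeta=\epsilon\xi$. Using (2.1), take a basis of $\tilde A_i$ consisting of bases of $A_i$ and of the spaces $\zeta^jT_{i-j}$. By (2.2), the matrix of $H_i^{\ell+\epsilon\xi}$ in this basis is
$$\begin{pmatrix}H_i^\ell&0\\0&0\end{pmatrix}-\epsilon^n\big(\Theta+O(\epsilon)\big),\qquad\Theta(w,w')=[\zeta^n]\int_T(\ell+\zeta)^{d-2i}ww'.\tag{5.1}$$
Here $\Theta$ is pulled back from the $i$-th Lefschetz form of $\ell+\zeta$ on $T[\zeta]/(\zeta^{n+1})$. After dividing by $\zeta$, its restriction to $J_i$ is the $(i-1)$-st Lefschetz form on $T[\zeta]/(\zeta^{n-1})$.

**Lemma 5.1.** *Suppose that $\pi(\ell)$ is strong Lefschetz for $T$. Then the following hold for all but finitely many $\epsilon$.*

1. *The $J_i$ block of (5.1) is invertible, and its Schur complement is $H_i^\ell+O(\epsilon^n)$.*
2. *For a fixed subspace $W\subseteq\tilde A_i$, we have $\dim(N_i(\ell+\epsilon\xi)\cap W)\le\dim(N_i(\ell)\cap W)$.*
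3. *If $T$ has socle degree $i<d/2$, then $\dim N_i(\ell+\epsilon\xi)\le\dim(N_i(\ell)\cap\ker\pi)$.*

*Proof.* The form $\Theta$ is nondegenerate on $J_i$, which gives (1).

For the rest, treat $\epsilon$ as an indeterminate and let $\mathcal O=\mathbb F[\epsilon]_{(\epsilon)}$. The elements $w\in W\otimes\mathcal O$ in the radical of $H_i^{\ell+\epsilon\xi}$ form a saturated submodule. Its rank is the generic dimension of $N_i(\ell+\epsilon\xi)\cap W$, and it equals the dimension of the space of values $w(0)$.

Write $w=a+\sum_j\zeta^jt_j$, with $a\in A_i\otimes\mathcal O$. The rows of (5.1) indexed by $J_i$ show that the $t_j$ have coefficients in $\mathcal O$. As $\zeta=\epsilon\xi$, we get $w(0)=a(0)$. The other rows give $a(0)\in N_i(\ell)$. This proves (2).

In (3) we have $n=d-i>i$, so the degree $i$ part of $T[\zeta]/(\zeta^{n+1})$ is $T_i\oplus J_i$. Put
$$w_0=\pi(a(0))+\sum_j\zeta^jt_j(0).$$
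Pair $w$ with $J_i$ and with the constant vector $a(0)\in N_i(\ell)$, divide by $\epsilon^n$, and set $\epsilon=0$. This shows that $w_0$ is $\Theta$-orthogonal to $J_i$ and to $\pi(a(0))$. If $\pi(a(0))\ne0$, it spans $T_i$. Then $w_0$ is a nonzero element of the radical of a nondegenerate form, a contradiction. So $w(0)\in\ker\pi$, which proves (3). ∎

**Theorem 5.2.** *Let $\mathbb F$ be infinite, of characteristic zero or greater than $d$. Every AG algebra of socle degree $d$ has an iterated blow up with SLP, in which all centers have SLP and socle degree less than $d/2$.*

*Proof.* We use induction on the socle degree, noting that algebras of socle degree at most one have SLP. For a subspace $W$, let $\delta_j(A,W)$ be the least value of $\dim(N_j(\ell)\cap W)$ over $\ell\in A_1$. It is attained for general $\ell$. Put $\delta_j(A)=\delta_j(A,A)$.

If a center has SLP, then a general $\ell$ maps to a strong Lefschetz element of it. For such a blow up, Lemma 5.1(2) gives
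$$\delta_j(\tilde A,W)\le\delta_j(A,W\cap A).\tag{5.2}$$
In particular no $\delta_j$ increases. It therefore suffices to lower one positive $\delta_i(A)$ by such blow ups. Note that $\delta_i(A)>0$ forces $i<d/2$.

Choose a general $\ell$, a nonzero $a\in N_i(\ell)$, and $\tau\in A_{d-i}$ with $\tau a\neq0$. The quotient $\pi\colon A\to T=A/(0:\tau)$ has socle degree $i$, and
$$\delta_i(A,\ker\pi)<\delta_i(A).$$
By induction, $T$ has an iterated blow up $T^*$ as in the theorem. We lift it to $A$ one step at a time.

Let $T\langle g\rangle$ be the first step. Lift $g$ to a monic homogeneous $\tilde g\in A[\eta]$ and put $f=\tilde g\cdot(\eta^{d-i}+\tau)$. The center of $A\langle f\rangle$ is
$$A/(0:\tau\tilde g(0))=T/(0:g(0)),$$
which is the center of $T\langle g\rangle$. The defining relations show that $\pi$ extends to a surjection $\pi'\colon A\langle f\rangle\to T\langle g\rangle$. Moreover $\ker\pi'\cap A=\ker\pi$.

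Continuing in this way, we obtain an iterated blow up $A^*$ of $A$ and a surjection $\pi^*\colon A^*\to T^*$. By (5.2), $\delta_i(A^*,\ker\pi^*)<\delta_i(A)$. Finally, blow up $A^*$ with center $T^*$. By Lemma 5.1(3), the result has $\delta_i<\delta_i(A)$. ∎

Blow ups preserve the standard grading. So over these fields, the common blow up in Theorem 4.1 can be chosen standard graded and with SLP.

## 6. The Hodge–Riemann Relations

### 6.1. Kähler Blow Ups and Flips

Now let $\mathbb F=\mathbb R$. A *polarized algebra* is a pair $(A,\ell)$ with $\ell$ strong Lefschetz.

The restriction of $H_i^\ell$ to $\ell A_{i-1}$ is $H^\ell_{i-1}$. The orthogonal complement of $\ell A_{i-1}$ is the primitive subspace. Write $a^0$ for the primitive component of $a\in A_i$, and put
$$\Sigma_i(a_1,a_2)=(-1)^iH_i^\ell(a_1^0,a_2^0).$$
Let $\nu_i$ be the number of negative squares of $\Sigma_i$. We call $\nu=(\nu_0,\dots,\nu_m)$ the *defect*. It is determined by the ranks and signatures of the forms $H_i^\ell$. The pair *satisfies HRR* if $\nu=0$.

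When $A=A_F$, we write $(F,\ell)$ for the pair, and we regard all these forms as forms on $R_i$.

**Definition 6.1.** Suppose that the center of $A\langle f\rangle$ satisfies HRR with respect to $\pi(\ell)$. Suppose also that $\ell+t\xi$ is strong Lefschetz for all $0<t\le\epsilon$. Then $(A\langle f\rangle,\ell+\epsilon\xi)$ is a *Kähler blow up* of $(A,\ell)$.

*Kähler equivalence*, written $\approx$, is the equivalence relation generated by isomorphisms, Kähler blow ups, and moving $\ell$ along a path of strong Lefschetz elements.

With these signs, $-\xi$ is the class of the exceptional divisor.

**Lemma 6.2.** *If the center satisfies HRR, then every small $\epsilon>0$ gives a Kähler blow up. Kähler equivalent pairs have the same defect.*

*Proof.* The defect is constant along a path of strong Lefschetz elements. This also covers the case $n=1$.

Let $n\geq2$ and let $\epsilon>0$ be small. By (5.1) and Lemma 5.1(1), the form $H_i^{\ell+\epsilon\xi}$ is isometric to the sum of $H_i^\ell$ and the negative of the $(i-1)$-st Lefschetz form of $T[\zeta]/(\zeta^{n-1})$. The latter algebra satisfies HRR, because tensor products preserve HRR [AHK, §7.2]. So each $\Sigma_i$ gains only positive squares. ∎

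**Proposition 6.3.** *Let $F'=F+c\,p^{[d]}$ be a flip with $b>0$. Suppose that $\ell$ polarizes $F$ and $\ell(p)=0$. Choose $x\in R_1$ with $x(p)=1$.*

1. *For all small $s>0$, the form $\ell-sx$ polarizes $F'$, and $(F',\ell-sx)\approx(F,\ell)$.*
2. *By taking $|c|$ and then $s$ small, the forms $\Sigma_i$ of $(F',\ell-sx)$ can be made arbitrarily close to those of $(F,\ell)$.*

*Proof.* Put $\ell_s=\ell-sx$. The Lefschetz forms of $\ell_s$ for $F$ and $F'$ satisfy
$$H_i'=H_i+c\,(-s)^{d-2i}\,p^{[i]}\otimes p^{[i]}.$$
For small $s$, the radical of $H_i$ in $R_i$ is $\operatorname{Ann}(F)_i$.

If $i\le k$, then $p^{[i]}$ kills this radical and $d-2i>0$. So for small $s$ the form $H_i'$ has the same radical. If $i>k$, then $p^{[i]}$ does not kill it, and the radical of $H_i'$ is $\operatorname{Ann}(F)_i\cap\ker p^{[i]}$. In both cases the radical of $H_i'$ lies in $\operatorname{Ann}(F')$. Hence $\ell_s$ polarizes $F'$.

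We next prove (2). For $i\le k+1$, fix a complement $C$ of $\operatorname{Ann}(F)_{i-1}$ in $R_{i-1}$. For both $F$ and $F'$, primitive components are found by projecting orthogonally away from $\ell_sC$. So $\Sigma_i$ varies continuously near $(c,s)=(0,0)$.

For $i>k+1$, some element of $\ell_s\operatorname{Ann}(F)_{i-1}$ is nonzero at $p$. Subtracting multiples of it, we may represent each $F$-primitive component by a form vanishing at $p$. Such a form is also $F'$-primitive, and $H_i'=H_i$ on it. Thus $(F',\ell_s)$ and $(F,\ell_s)$ have the same $\Sigma_i$. This proves (2).

To finish (1), consider the following linear forms in the algebra $\tilde A$ of Proposition 3.2:
$$\ell_{\alpha,\beta}=\ell+(\alpha-\beta)x+\beta\xi=\iota\big(\ell+(\alpha-\beta)x\big)+\alpha\xi.$$
They satisfy $\sigma(\ell_{\alpha,\beta})=\alpha u+\beta v$. Since $b>0$, the two centers satisfy HRR with respect to $\ell+sx$ and $\ell-sx$ respectively.

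So for $\alpha-\beta=s$ and small $\beta>0$, we obtain a Kähler blow up of $(F,\ell+sx)$. For $\beta-\alpha=s$ and small $\alpha>0$, we obtain one of $(F',\ell-sx)$. It remains to show that $\ell_{\alpha,\beta}$ is strong Lefschetz whenever $\alpha,\beta>0$ and $\alpha+\beta$ is small.

Fix $i$ with $q=d-2i>0$, and write $\tilde A_i=(A_F)_i\oplus J_i$. By (3.1),
$$\tilde T=\tilde A/(0:\xi)=\mathbb R[u,v]/(u^{k+1},v^{k'+1}).$$
Since $i\le k'$, we have $J_i=\xi\tilde T_{i-1}$. On $J_i$ the Lefschetz form is
$$(\xi t,\xi t')\longmapsto-b\,[u^kv^{k'}]\,(\alpha u+\beta v)^q(u+v)\,tt'.$$
This is nondegenerate by the mixed hard Lefschetz theorem for $\mathbb P^k\times\mathbb P^{k'}$. That theorem says that on a compact Kähler $N$-fold, any product of $N-2j$ Kähler classes maps $H^{2j}$ isomorphically to $H^{2N-2j}$ [DN].

By the definition of $\tilde F$, the Schur complement of this block is
$$H_i^{\ell+(\alpha-\beta)x}+E(\alpha,\beta).$$
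Here the first term is the Lefschetz form of $F$, and $E$ is continuous on the open quadrant and homogeneous of degree $q$. We claim that $E$ is bounded on the segment $\alpha+\beta=1$.

If $i>k$, then $E=0$, because $\Psi$ kills multiples of $u^{k+1}$. If $i=0$, then $E$ is a polynomial. If $1\le i\le k$, then $J_i$ is also the summand in (2.1) for the blow up of $A_{F'}$. Apply Lemma 5.1(1) to the two blow ups, with the linear forms $\ell+x$ and $\ell-x$. It shows that the Schur complement stays bounded as $(\alpha,\beta)\to(1,0)$ along $\alpha-\beta=1$, and as $(\alpha,\beta)\to(0,1)$ along $\beta-\alpha=1$. The claim follows by homogeneity.

Thus $E=O((\alpha+\beta)^q)$. For small $\alpha+\beta$, the Schur complement is close to $H_i^\ell$, and so is nondegenerate. ∎

**Lemma 6.4.** *Let $r\geq2$, and let $F$ be compressed and polarized by $\ell$. If $d$ is even, assume that $(-1)^mh_p(p)>0$ for some $p$ with $\ell(p)=0$. Then $(G,\ell)\approx(F,\ell)$ for all $G$ sufficiently near $F$.*

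*Proof.* Choose open balls $\mathcal V$ about $F$ and $\mathcal U$ about $\ell$ such that every $G\in\mathcal V$ is compressed and polarized by every element of $\mathcal U$.

Call $(G,p)$ *good* if it is admissible, some $\ell'\in\mathcal U$ vanishes at $p$, and $(-1)^mh_p(p)>0$ when $d$ is even. This is an open condition in the Euclidean topology. Suppose that $(G,p)$ is good, and that $G$ and $G+c\,p^{[d]}$ lie in $\mathcal V$. For even $d$, suppose also that $|c|<1/|h_p(p)|$. We claim that
$$(G+c\,p^{[d]},\ell)\approx(G,\ell).$$

For odd $d$ and $c\neq0$, replace $(p,c)$ by $(-p,-c)$ if necessary, so that $b>0$. Then apply Lemma 3.6(1) and Proposition 6.3 at $\ell'$.

For even $d$, put $G_0=G-p^{[d]}/h_p(p)$. Since $\ell'(p)=0$, the forms $H_i^{\ell'}$ of $G_0$ and $G$ agree for $i<m$. So $\ell'$ polarizes $G_0$. By Lemma 3.6(2), both $G$ and $G+c\,p^{[d]}$ are flips of $G_0$ with $k'=m$ and $b>0$. Proposition 6.3 proves the claim.

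The points $p$ with $(F,p)$ good form a nonempty open set. For even $d$ this holds by hypothesis, and for odd $d$ because admissible points are dense. Choose such points $p_1,\dots,p_N$ with the $p_j^{[d]}$ a basis of $R_d^*$. For small $c_1,\dots,c_N$, the claim applies in turn to the partial sums of $F+\sum c_jp_j^{[d]}$. ∎

### 6.2. The Classification

Lemma 6.4 says that Kähler equivalence classes are open. The next lemma supplies the connectedness needed to finish.

**Lemma 6.5.** *Let $S$ be a real polynomial ring and $i\ge1$. Let $U\subset S_i$ be spanned by*
$$w_j=g_j+y_jz_j^{i-1}\qquad(1\le j\le e),$$
*where the $y_j,z_j$ are distinct variables and the $g_j$ are nonzero forms in the other variables. Fix a symmetric bilinear form $\Gamma$ on $S_i$. Let $\mathcal W$ be the set of $\psi\in S_{2i}^*$ for which the form $\psi(ss')-\Gamma(s,s')$ is nondegenerate, has exactly $e$ negative squares, and is negative definite on $U$. Then $\mathcal W$ is nonempty and connected.*

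*Proof.* We first show that a form $P\in S_i$ vanishing at all real zeros of $U$ lies in $U$. Subtracting an element of $U$, we may assume that no monomial of $P$ is divisible by any $y_jz_j^{i-1}$. Write $P=\sum P_{\lambda\mu}y^\lambda z^\mu$ and substitute $y_j=-g_j/z_j^{i-1}$. This gives
$$\sum\pm P_{\lambda\mu}\,g^\lambda z^{\mu-(i-1)\lambda}=0.$$
For each $j$, either $\lambda_j=0$ or $\mu_j<i-1$. So the exponents $\mu-(i-1)\lambda$ are distinct, and $P=0$.

Consequently there is a finite sum $\gamma\in S_{2i}^*$ of evaluations at real zeros of $U$ such that $\gamma(ss')$ is positive semidefinite with radical $U$.

Let $\mathcal W'$ be the convex set of those $\psi$ whose form is negative definite on $U$. It is nonempty, because the products $w_jw_l$ with $j\le l$ are linearly independent. For large $t$, adding $t\gamma$ carries any compact subset of $\mathcal W'$ into $\mathcal W$. Also, adding $t\gamma$ preserves $\mathcal W$ for every $t\ge0$. Indeed, it changes nothing on $U$, and it keeps a positive definite complement of $U$ positive definite.

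So $\mathcal W$ is nonempty. Any two of its points are joined by two segments in the direction $\gamma$, together with a translate of the segment between them. ∎

**Theorem 6.6.** *Two standard graded polarized real AG algebras of socle degree $d$ are Kähler equivalent if and only if they have the same defect. Every $\nu\in\{0,1\}\times\mathbb Z_{\ge0}^{\,m}$ occurs as a defect.*

*Proof.* Lemma 6.2 gives necessity. Conversely, fix $\nu$ and an integer $a\geq2$. We show that all pairs $(F,x_0)$ of defect $\nu$, with $F$ a functional on $\mathbb R[x_0,\dots,x_a]_d$, are equivalent. Any two given pairs have this form when $a$ is large.

Adjoin variables $y_{ij},z_{ij}$ for $1\le i\le m$ and $1\le j\le\nu_i$. Write the resulting ring as $R=S[x_0]$, where $S$ is generated by all the variables except $x_0$. For a tuple $\mathbf g$ of nonzero forms $g_{ij}\in\mathbb R[x_1,\dots,x_a]_i$, let $U_i(\mathbf g)$ be the span of the forms $g_{ij}+y_{ij}z_{ij}^{i-1}$.

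Let $\Omega(\mathbf g)$ be the open set of compressed $G\in R_d^*$ such that $(G,x_0)$ is polarized of defect $\nu$, and $\Sigma_i$ is negative definite on $U_i(\mathbf g)$ for each $i\geq1$.

*Step 1: $\Omega(\mathbf g)$ is nonempty and connected.* A form $G$ is the same as a sequence of functionals $\phi_j\in S_j^*$, where $\phi_j(s)=G(x_0^{d-j}s)$ for $0\le j\le d$. For $s\in S_j$ and $s'\in S_l$,
$$H_i^{x_0}(x_0^{i-j}s,\ x_0^{i-l}s')=\phi_{j+l}(ss').$$
If $H_{i-1}^{x_0}$ is nondegenerate on $R_{i-1}$, it follows that on $S_i$
$$\Sigma_i(s,s')=(-1)^i\phi_{2i}(ss')-\Gamma_i(s,s'),$$
where $\Gamma_i$ depends continuously on $\phi_0,\dots,\phi_{2i-1}$. The form $G$ is compressed and polarized by $x_0$ exactly when every $\Sigma_i$ is nondegenerate on $S_i$.

Now choose the $\phi_j$ in order. The number $\phi_0$ ranges over a half line, and each $\phi_j$ with $j$ odd is arbitrary. By Lemma 6.5, each $\phi_{2i}$ ranges over a nonempty connected set. The conditions at each stage are open. So $\Omega(\mathbf g)$ is built from a half line by open surjections with connected fibers, and is therefore connected. This also proves the last assertion of the theorem.

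*Step 2: the pairs $(G,x_0)$ with $G\in\Omega(\mathbf g)$ are all equivalent.* By Step 1, it suffices to check the hypothesis of Lemma 6.4 when $d$ is even. Let $p\ne0$ be a real zero of $x_0$ and $U_m(\mathbf g)$. Since $x_0(p)=0$, the form $h_p$ is primitive, and
$$\Sigma_m(h_p,w)=(-1)^mw(p)\qquad\text{for all }w\in R_m .$$
Thus $h_p\neq0$ is orthogonal to the maximal negative definite subspace $U_m(\mathbf g)$. Hence $(-1)^mh_p(p)=\Sigma_m(h_p,h_p)>0$.

*Step 3: this equivalence class does not depend on $\mathbf g$.* A point of $\Omega(\mathbf g)$ lies in $\Omega(\mathbf g')$ for all $\mathbf g'$ near $\mathbf g$. The set of tuples is connected, because $a\ge2$.

*Step 4: $(F,x_0)$ belongs to this class.* Choose $\mathbf g$ so that, for each $i$, the $g_{ij}$ are a basis of a negative definite subspace for $\Sigma_i$. The new variables vanish in $A_F$, so $\Sigma_i$ is negative definite on $U_i(\mathbf g)$. Start with $\ell=x_0$.

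If $F$ is not compressed, take a nonzero $g\in\operatorname{Ann}(F)$ of least degree. This degree is at most $m$. Multiplication by $\ell$ is injective on $A_F$ in degrees below $d/2$, so $\ell$ does not divide $g$. Choose $p$ with $\ell(p)=0$ and $g(p)\ne0$.

Flip at $p$ as in Proposition 6.3, with $c$ of the required sign and with $|c|$ and $s$ small. The equivalence class is unchanged, each $\Sigma_i$ remains negative definite on $U_i(\mathbf g)$, and $\ell$ remains outside $S_1$. By Lemma 3.4, $\dim\operatorname{Ann}(F)_m$ drops.

After finitely many such flips, $F$ is compressed. A change of coordinates fixing $S$ and taking $\ell$ to $x_0$ then places $F$ in $\Omega(\mathbf g)$. ∎

**Corollary 6.7.** *A polarized real AG algebra of socle degree $d$, with any grading, satisfies HRR if and only if it is Kähler equivalent to $(\mathbb R[x]/(x^{d+1}),x)$, where $\int x^d=1$.*

*Hence any two such algebras satisfying HRR are joined by a chain of blow ups and blow downs in which every algebra and every center satisfies HRR.*

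*Proof.* By Lemma 6.2 and Theorem 6.6, it suffices to make a pair $(A,\ell)$ satisfying HRR standard graded by Kähler blow ups.

Let $w$ be a generator of degree $n\geq2$, and put $\tau=\ell^n+tw$ with $t\ne0$ small. For $2i\le d-n$, the form $\int_A\tau\ell^{d-n-2i}aa'$ on $A_i$ is close to $H_i^\ell$. So it is nondegenerate, with the same signature. Thus $T=A/(0:\tau)$ has $T_i=A_i$ in these degrees, and $T$ satisfies HRR.

The Kähler blow up $A\langle\xi^n+\tau\rangle$ is generated by its linear forms and the generators of $A$ other than $w$. Repeat. ∎

## 7. Geometric View and Examples

**Example 7.1.** Let $X$ be a compact Kähler manifold. The algebra $\bigoplus_jH^{j,j}(X,\mathbb R)$ satisfies HRR. So does the real Chow ring of any matroid [AHK]. By Corollary 6.7, all such algebras of a given socle degree are Kähler equivalent, whether or not $X$ is rational or the matroid is realizable.

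For the full even cohomology of $X$, the classical Hodge–Riemann relations give
$$\nu_i=\sum_{j\ \mathrm{odd}}h_{\mathrm{prim}}^{i+j,\,i-j}(X),$$
where $j$ takes both signs. For instance, $\nu_1=2h^{2,0}$. When the even cohomology is generated by $H^2$, Theorem 6.6 says that these numbers are its only invariants under Kähler equivalence.

The common blow up in Theorem 4.1 cannot always be made compatible with a given map.

**Example 7.2.** Let $B=A_F$ with $F=X^{[3]}+Y^{[3]}+XU^{[2]}+YUV$. The elements $x,y$ generate the AG subalgebra $A=\mathbb F[x,y]/(xy,\,x^3-y^3)$, of dimension six.

The orthogonal complement $M$ of $A$ in $B$ is an $A$-module with $\dim M_1=\dim M_2=2$. In the basis $u,v$ of $M_1$ and the dual basis of $M_2$, the elements $x$ and $y$ act by
$$\begin{pmatrix}1&0\\0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Since $y^{-1}x$ is nonzero and nilpotent, $M$ is indecomposable.

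By (2.1), any iterated blow up $C$ of $A$ is the direct sum of $A$ and of $A$-modules of dimension at most two. If $A\to C$ extended to an embedding $B\to C$, then the self-injective algebra $B$ would be a direct summand of $C$. So would $M$, contradicting the Krull–Schmidt theorem.

We do not know the answers to the following questions.

**Problem 7.3.** Does Theorem 4.1 hold over finite fields?

**Problem 7.4.** Can the chain in Corollary 6.7 be chosen with all the Kähler blow ups before all the blow downs? Lemma 2.3 does not decide this, since the pullback of a center need not satisfy HRR.

## Appendix A. A Guide to the Examples

1. Example 3.3 identifies a flip in socle degree three with a flop.
2. Example 7.1 computes the defect of cohomology rings.
3. Example 7.2 gives an inclusion of AG algebras that no iterated blow up dominates.
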